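\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\X}{\mathcal{X}}
\newcommand{\SNF}{\mathcal{S}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\diag}{\mathrm{diag}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\begin{center}
{\Large\bf A triangularity proof of the determinant formula}\\[5pt]
{\Large\bf for regular character tables of the symmetric groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\begin{abstract}
We give a short proof of Olsson's formula for the determinant of the
$r$-regular character table of $S_n$, for every integer $r\ge 2$. The
table is written as a product of two matrices. One is triangular, and a
determinant of Jacobi--Trudi type shows that the other is unimodular.
The proof needs no Hall--Littlewood functions, roots of unity or modular
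representation theory. As an application we obtain the Smith normal form
of the table for all $r$, which answers a question of Bessenrodt, Olsson
and Stanley.
\end{abstract}

\section{Introduction}

The $r$-regular character table of $S_n$ records the values of the
irreducible characters labelled by partitions with no part repeated $r$
or more times, on the classes with no cycle length divisible by $r$.
Olsson \cite{Ols} found that its determinant is, up to sign, the product
of all the cycle lengths of all these classes. Further proofs were given
by Bessenrodt, Olsson and Stanley \cite{BOS} and by Mizukawa and Yamada
\cite{MY}. Both rest on Hall--Littlewood functions at a root of unity.

In section~\ref{det} we derive the formula from three textbook facts on
symmetric functions and the fact that the table is square. The proof is
complete within that section. Section~\ref{Smith} is an application: we
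find the Smith normal form of the table for arbitrary $r$. The prime
case was settled in \cite{BOS}, where the general case was left open.

\section{The determinant of the regular character table}\label{det}

Let $n\ge 1$ and $r\ge 2$ be integers. For a partition $\mu$, let
$\ell(\mu)$ be its length, $\mu'$ its conjugate and $m_i(\mu)$ the
multiplicity of $i$ as a part. Partitions are compared in the dominance
order. Let $R$ be the set of {\it regular} partitions of $n$, those with
all multiplicities less than $r$. Let $C$ be the set of {\it class
regular} partitions of $n$, those with no part divisible by $r$.
Glaisher's equality $|R|=|C|$ follows from
$$\prod_{i\ge1}(1+t^i+\cdots+t^{(r-1)i})
 =\prod_{i\ge1}\frac{1-t^{ri}}{1-t^i}=\prod_{r\nmid i}\frac1{1-t^i}.$$
Thus the regular character table
$$\X_{RC}=\bigl(\chi^\lambda(\mu)\bigr)_{\lambda\in R,\ \mu\in C}$$
is a square matrix. Write $a_\mu$ for the product of the parts of $\mu$,
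and put $a_C=\prod_{\mu\in C}a_\mu$.

\begin{theorem}[Olsson]\label{main}
For all $n\ge1$ and $r\ge2$,
$$|\det(\X_{RC})|=a_C.$$
\end{theorem}

Olsson deduced this from the determinant of the generalized Cartan
matrix $\mathcal C$ of \cite{KOR}, whose evaluation depended on
\cite{BK} and \cite{Don}. In \cite{BOS} the square of $\det(\X_{RC})$ is
computed from the orthogonality of Green polynomials at a root of unity.
The answer is then reduced to $a_C^2$ by two identities between
partition statistics, both proved by bijections. The proof in \cite{MY}
follows the same plan, with dual Hall--Littlewood functions and with
generating functions for the two identities. The proof below uses
neither identity and no orthogonality relation. The factors $a_\mu$
appear directly, as the diagonal entries of a triangular matrix.

As observed in \cite{BOS}, a direct proof of Theorem~\ref{main} allows
Olsson's deduction to be reversed. Put $b_\mu=\prod_i m_i(\mu)!$ and
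$b_C=\prod_{\mu\in C}b_\mu$. By \cite{Ols},
$\det(\X_{RC})^2\det(\mathcal C)=a_Cb_C$, and $b_C/a_C$ is an explicit
power of $r$. Hence $\det(\mathcal C)$ is that power. By \cite{Don}, so
is the Cartan determinant of the Iwahori--Hecke algebra at a primitive
$r$th root of unity, which gives the strengthened Mathas conjecture.
None of these results is used below.

\medskip

We turn to the proof. Let $\Lambda$ be the ring of symmetric functions
with integer coefficients. We write $e_\lambda$, $p_\lambda$ and
$s_\lambda$ for the elementary, power sum and Schur functions, with
$e_0=1$ and $e_m=0$ for $m<0$. The coefficient of $s_\lambda$ in $f$ is
denoted by $\langle f,s_\lambda\rangle$; it is an integer for
$f\in\Lambda$. The three facts we need are the following
\cite[I.2, I.6, I.7]{Mac}:
\begin{gather}
\log E(t)=\sum_{m\ge1}(-1)^{m-1}\frac{p_m}{m}\,t^m,
\quad\mbox{where } E(t)=\sum_{m\ge0}e_mt^m, \label{newton}\\
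\langle e_{\lambda'},s_\lambda\rangle=1,\qquad
\langle e_\alpha,s_\lambda\rangle=0\ \mbox{ unless }\lambda'\ge\alpha,
\label{kostka}\\
\langle p_\mu,s_\lambda\rangle=\chi^\lambda(\mu). \label{frob}
\end{gather}

Define
$$E_0(t)=\sum_{j\ge0}e_{rj}t^{rj},\qquad
Y(t)=\frac{E(t)}{E_0(t)}=\sum_{m\ge0}y_mt^m,$$
and let $y_m=0$ for $m<0$. This quotient, with complete symmetric
functions in place of elementary ones, was used by P\'erennou \cite{Per}
for prime $r$. She showed that its coefficients give polynomial
generators for the Grothendieck ring of projective modules of the
symmetric groups.

Since $E_0(t)$ has constant term $1$, each $y_m$ lies in $\Lambda$ and
is homogeneous of degree $m$. Keeping only the powers of $t^r$ in
$E=YE_0$ gives $E_0=\bigl(\sum_jy_{rj}t^{rj}\bigr)E_0$. Thus $y_0=1$ and
$y_r=y_{2r}=\cdots=0$. Consequently {\it every nonzero product of
$y_m$'s of total degree $n$ equals $y_\mu=y_{\mu_1}y_{\mu_2}\cdots$ for
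some $\mu\in C$.}

Consider the square integer matrix
$$M=\bigl(\langle y_\mu,s_\lambda\rangle\bigr)_{\lambda\in R,\ \mu\in C}.$$
Theorem~\ref{main} follows at once from the next two propositions.

\begin{proposition}\label{triangular}
We have $\X_{RC}=MT$ for a matrix $T$ with $|\det T|=a_C$.
\end{proposition}

\textbf{Proof.} The series $\log E-\log Y=\log E_0$ involves only powers
of $t^r$. So for $r\nmid m$, equation (\ref{newton}) shows that
$(-1)^{m-1}p_m/m$ is the coefficient of $t^m$ in
$$\log Y=(Y-1)-\tfrac12(Y-1)^2+\cdots.$$
This coefficient is $y_m$ plus a rational combination of products of two
or more $y_i$ with $i>0$. Multiplying over the parts of $\mu\in C$, we
get
$$p_\mu=\sum_{\rho\in C}T_{\rho\mu}\,y_\rho,$$
where $T_{\mu\mu}=\pm a_\mu$ and all other terms have
$\ell(\rho)>\ell(\mu)$. The matrix $T=(T_{\rho\mu})$ is triangular when
$C$ is ordered by length, and $\X_{RC}=MT$ by (\ref{frob}). $\ \Box$

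\begin{proposition}\label{unimodular}
We have $\det M=\pm1$.
\end{proposition}

\textbf{Proof.} It suffices to find a square integer matrix $A$ such
that $MA$ is unitriangular.

Let $\lambda\in R$, and put $k=\lambda_1$ and $c_i=\lambda'_i+ri$. Since
$c_{i+1}-c_i=r-m_i(\lambda)$, the regularity of $\lambda$ says that
\begin{equation}\label{increasing}
c_1<c_2<\cdots<c_k<c_{k+1}=r(k+1).
\end{equation}
Define
$$D_\lambda=\det\bigl(e_{c_i-rj}\bigr)_{1\le i,j\le k}.$$
Every term of this determinant has degree $\sum_{i=1}^k(c_i-ri)=n$.

We first express $D_\lambda$ in the $y_\mu$. From $E=YE_0$ we have
$$e_{c_i-rj}=\sum_{l=1}^{k}y_{c_i-rl}\;e_{r(l-j)}
\qquad(1\le i,j\le k).$$
Indeed, the terms with $l<j$ are zero, and so are those with $l>k$,
because then $c_i-rl<0$ by (\ref{increasing}). The matrix
$(e_{r(l-j)})_{l,j}$ is unitriangular, so $D_\lambda=\det(y_{c_i-rl})$.
Expanding this determinant gives
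\begin{equation}\label{integral}
D_\lambda=\sum_{\mu\in C}A_{\mu\lambda}\,y_\mu
\quad\mbox{with } A_{\mu\lambda}\in\mathbb Z.
\end{equation}

Next we expand the original determinant:
$$D_\lambda=\sum_{w\in S_k}\sgn(w)\prod_{j=1}^k e_{c_{w(j)}-rj}.$$
The term $w=1$ is $e_{\lambda'}$. Any other nonzero term is
$\pm e_\alpha$, where the partition $\alpha$ consists of the numbers
$c_{w(j)}-rj$ in decreasing order. By (\ref{increasing}), for
$1\le h\le k$,
$$\sum_{j\le h}\alpha_j\ \ge\ \sum_{j\le h}(c_{w(j)}-rj)
\ \ge\ \sum_{j\le h}(c_j-rj)\ =\ \sum_{j\le h}\lambda'_j,$$
and the second inequality is strict when $h$ is the least number moved
by $w$. Hence $\alpha>\lambda'$. By (\ref{kostka}) it follows that
$\langle D_\lambda,s_\lambda\rangle=1$, and that
$\langle D_\lambda,s_\kappa\rangle=0$ unless $\kappa'\ge\lambda'$.

With $A=(A_{\mu\lambda})_{\mu\in C,\,\lambda\in R}$, equation
(\ref{integral}) now shows that
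$$MA=\bigl(\langle D_\lambda,s_\kappa\rangle\bigr)_{\kappa,\lambda\in R}$$
is unitriangular for a suitable ordering of $R$. $\ \Box$

\medskip

This completes the proof of Theorem~\ref{main}.

\medskip

\textbf{Example.} Let $r=2$ and $n=4$, so that $R=\{(4),(3,1)\}$ and
$C=\{(1^4),(3,1)\}$. Here $y_1=e_1$, $y_3=e_3-e_1e_2$ and
$p_3=3y_3+y_1^3$. We find $D_{(4)}=y_1^4$ and $D_{(3,1)}=-y_3y_1$, and
the factorization $\X_{RC}=MT$ reads
$$\begin{pmatrix}1&1\\3&0\end{pmatrix}
=\begin{pmatrix}1&0\\3&-1\end{pmatrix}
 \begin{pmatrix}1&1\\0&3\end{pmatrix}.$$

\medskip

\textbf{Remark.} For any partition $\kappa$ of $n$, the row
$(\chi^\kappa(\mu))_{\mu\in C}$ is the integer row
$(\langle y_\mu,s_\kappa\rangle)_{\mu\in C}$ multiplied by
$T=M^{-1}\X_{RC}$. It is therefore an integral combination of the rows
of $\X_{RC}$. So the proof also yields the theorem that the
$\chi^\lambda$, $\lambda\in R$, form a basic set on the regular classes
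\cite[Proposition~4.2]{KOR}.

\medskip

\textbf{Remark.} The use of a unitriangular family of characters
vanishing on the singular classes is classical in the modular theory of
$S_n$; see \cite[Section~6.3]{JK}. The economy here comes from giving
such a family by a single determinant. By the dual Jacobi--Trudi
formula, $D_\lambda$ is the skew Schur function $s_{\sigma/\tau}$ with
$\sigma'_i=(r-1)(k+1-i)$ and $\tau'_i=\sigma'_i-\lambda'_i$ for
$1\le i\le k$. For $r=2$ these are staircase skew Schur functions, which
are known to be polynomials in the odd power sums; see \cite{AS}.
Triangularity arguments for other submatrices of the character table,
cut out by the lexicographic order, are given in \cite[Section~3]{BO}.

\section{The Smith normal form of the regular character table}\label{Smith}

For $\mu\in C$ and a prime $q$, define
$$v_q(\mu)=\sum_{\substack{i,j\ge1\\ r\,\nmid\, iq^j}}
\left\lfloor\frac{m_i(\mu)}{q^j}\right\rfloor,
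\qquad g_\mu=\prod_{q\ \mathrm{prime}}q^{v_q(\mu)}.$$
Without the condition $r\nmid iq^j$, the sum would be the exponent of
$q$ in $b_\mu$. We shall show that the $g_\mu$ give a diagonal form of
$\X_{RC}$. We begin with a count of a standard kind (compare
\cite[Section~4]{BO}).

\begin{lemma}\label{count}
We have $\prod_{\mu\in C}g_\mu=a_C$.
\end{lemma}

\textbf{Proof.} Let $\gamma(m)$ be the number of class regular
partitions of $m$, with $\gamma(0)=1$ and $\gamma(m)=0$ for $m<0$. If
$r\nmid i$, then exactly $\gamma(n-hi)$ partitions $\mu\in C$ have
$m_i(\mu)\ge h$. Hence, whenever $r\nmid iq^j$,
$$\sum_{\mu\in C}\left\lfloor\frac{m_i(\mu)}{q^j}\right\rfloor
=\sum_{h\ge1}\gamma(n-hiq^j)=\sum_{\mu\in C}m_{iq^j}(\mu).$$
Sum over all such $i,j\ge1$. The left side becomes $\sum_\mu v_q(\mu)$.
On the right, each part of each $\mu$ is counted once for every power
$q^j$, $j\ge1$, that divides it. The total is the exponent of $q$ in
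$a_C$. $\ \Box$

\medskip

The next lemma uses the operation $\delta$ from the theory of Witt
vectors \cite{Joy}. Related constructions with symmetric functions, one
prime at a time, occur in Hill's work on elementary divisors of the
Shapovalov form \cite{Hill}.

\begin{lemma}\label{divisible}
Let $q$ be a prime and $\mu\in C$. There are $f_\mu\in\Lambda$ and
integers $U_{\rho\mu}$ such that
$$q^{v_q(\mu)}f_\mu
=p_\mu+\sum_{\rho\in C,\ \ell(\rho)<\ell(\mu)}U_{\rho\mu}\,p_\rho.$$
\end{lemma}

\textbf{Proof.} Let $\psi$ be the ring endomorphism of $\Lambda$ that
raises every variable to its $q$th power. Then $\psi(p_i)=p_{iq}$, and
$\delta(f)=(f^q-\psi(f))/q$ lies in $\Lambda$ for all $f\in\Lambda$. Put
$N_k=(q^k-1)/(q-1)$ and
$$F_{i,k}=q^{N_k}\delta^k(p_i)\in q^{N_k}\Lambda.$$
This function is homogeneous of degree $iq^k$. As $N_{k+1}=qN_k+1$, we
have
$$F_{i,0}=p_i,\qquad F_{i,k+1}=F_{i,k}^{\,q}-q^{(q-1)N_k}\psi(F_{i,k}).$$
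By induction, $F_{i,k}$ is $p_i^{q^k}$ plus an integral combination of
products of fewer than $q^k$ factors taken from
$p_i,p_{iq},\ldots,p_{iq^k}$.

Let $i$ be a part of $\mu$, of multiplicity $m$. Let $h\ge0$ be maximal
subject to $q^h\le m$ and $r\nmid iq^h$. Write $m=\sum_{k=0}^hu_kq^k$
with integers $u_k\ge0$ such that $u_k<q$ for $k<h$. Then
$\prod_{k=0}^hF_{i,k}^{u_k}$ is $p_i^m$ plus an integral combination of
$p_\rho$ with $\rho$ class regular and $\ell(\rho)<m$. It lies in
$q^N\Lambda$, where
$$N=\sum_{k=0}^hu_kN_k=\sum_{j=1}^h\sum_{k=j}^hu_kq^{k-j}
=\sum_{j=1}^h\left\lfloor\frac m{q^j}\right\rfloor.$$
This is the contribution of $i$ to $v_q(\mu)$. Taking the product over
the distinct parts $i$ of $\mu$ proves the lemma. $\ \Box$

\medskip

Write $\SNF(B)$ for the Smith normal form of an integer matrix $B$, and
$\SNF(x_\mu\mid\mu\in C)$ for that of $\diag(x_\mu)_{\mu\in C}$.

\begin{theorem}\label{snf}
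For all $n\ge1$ and $r\ge2$,
$$\SNF(\X_{RC})=\SNF(g_\mu\mid\mu\in C).$$
\end{theorem}

\textbf{Proof.} Fix a prime $q$. Taking the coefficients of the
$s_\lambda$, $\lambda\in R$, in Lemma~\ref{divisible} gives
$$\X_{RC}\,U=B\cdot\diag\bigl(q^{v_q(\mu)}\bigr)_{\mu\in C},$$
where $U$ is a unitriangular integer matrix and
$B=(\langle f_\mu,s_\lambda\rangle)_{\lambda\in R,\,\mu\in C}$ is an
integer matrix. By Theorem~\ref{main} and Lemma~\ref{count}, $\det B$ is
prime to $q$. Hence $\X_{RC}$ and $\diag(g_\mu)$ are equivalent over the
localization $\mathbb Z_{(q)}$. Their invariant factors thus have the
same $q$-parts for every $q$. $\ \Box$

\medskip

For example, let $r=n=4$. The partitions $(3,1)$, $(2^2)$, $(2,1^2)$,
$(1^4)$ have $g_\mu=1,1,2,12$, and these are the invariant factors of
$\X_{RC}$.

\medskip

\textbf{Remark.} If $q\nmid r$, then $r\nmid iq^j$ for every part $i$ of
$\mu\in C$ and every $j$. So $g_\mu$ and $b_\mu$ have the same largest
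divisor coprime to $r$. Indicating that divisor by the subscript $\pi'$,
we obtain
$$\SNF(\X_{RC})_{\pi'}=\SNF(b_\mu\mid\mu\in C)_{\pi'},$$
as was suggested in \cite[Section~3]{BOS}. If $r$ is prime, then also
$v_r(\mu)=0$. In that case $g_\mu=(b_\mu)_{\pi'}$, and
Theorem~\ref{snf} becomes \cite[Theorem~12]{BOS}.

\end{document}
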